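# Parity and multiplication of sections on smooth toric varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oda conjectured that multiplication of sections of two ample line bundles on a smooth projective toric variety is surjective. We prove this, with no restriction on dimension or Picard rank, when the degrees of the Cox variables lie in a root system of classical type. We also prove it when the determinants of the ray generators are at most two in absolute value. The first result rests on an inequality valid on every smooth projective toric variety, which rules out the obstructions coming from characters of order two of the Picard group. As applications, we obtain projective normality, trivial summands of toric Frobenius pushforwards, and nef partitions. We do not settle the conjecture in general.

## 1 Introduction

A basic use of a resolution of the diagonal is to control the multiplication map
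$$H^0(X,L)\otimes H^0(X,L')\longrightarrow H^0(X,L\otimes L'). \tag{1}$$
For a smooth toric variety $X$ with character lattice $M$, Hanlon, Hicks and Lazarev [HHL] build such a resolution from Bondal's stratification of the real torus $M_{\mathbb R}/M$. Its term in degree zero has one summand for each zero-dimensional stratum, and the map (1) comes from the summand at the identity.

When $X$ is unimodular in the sense of [BPS], the identity is the only zero-dimensional stratum, and (1) is surjective for all nef $L,L'$. Once there is a stratum of order two, this can already fail on a surface (Example 2.4). Oda's conjecture [Oda] predicts that ampleness repairs the failure.

**Conjecture (Oda).** *If $X$ is a smooth projective toric variety and $L,L'$ are ample, then (1) is surjective.*

This paper shows how ampleness acts against torsion of order two, and proves the conjecture for two classes of varieties that need not be unimodular.

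### 1.1 Results

Let $X$ be a smooth projective toric variety of dimension $d$ over any field, with fan $\Sigma$. For a ray $\rho$, write $u_\rho$ for its primitive generator and $D_\rho$ for the corresponding divisor.

We say that $X$ is of *root type* if there is an injective homomorphism $\iota\colon \operatorname{Pic}(X)\to\mathbb Z^m$, for some $m$, such that
$$\|\iota(D_\rho)\|_1\le 2\qquad\text{for every ray }\rho.$$
Thus each $\iota(D_\rho)$ is one of the roots $\pm e_i$, $\pm2e_i$, $\pm e_i\pm e_j$. We say that $X$ is *bimodular* if $|\det(u_{\rho_1},\dots,u_{\rho_d})|\le2$ for any $d$ rays.

**Theorem A.** *Let $X$ be a smooth projective toric variety which is of root type or bimodular. Then (1) is surjective for all ample line bundles $L$ and $L'$.*

For varieties of root type we prove more in Theorem 3.2: a monomial can be factored at random so that the exponents of each factor have a prescribed mean.

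Applying Theorem A to $L$ and its powers gives the following.

**Corollary B.** *On such a variety, every ample line bundle defines a projectively normal embedding. Equivalently, its polytope has the integer decomposition property.*

Let $F_\ell$ denote the toric Frobenius morphism, which raises the torus coordinates to the $\ell$-th power.

**Corollary C.** *Let $X$ be as in Theorem A.*

1. *If $L$ and $\omega_X^{1-\ell}\otimes L^{-1}$ are ample, then $\mathcal O_X$ is a direct summand of $(F_\ell)_*L$.*
2. *If $\omega_X^{-1}\cong L_1\otimes\dots\otimes L_k$ with every $L_i$ ample, then there is a partition $\Sigma(1)=E_1\sqcup\dots\sqcup E_k$ with $L_i\cong\mathcal O_X(\sum_{\rho\in E_i}D_\rho)$.*

**Remark 1.1.** The conjecture is known for surfaces [Fak, HNPS] and for towers of projective bundles [Ike, CLL]. The unimodular case follows from the theorem of Hoffman and Kruskal, as in [BT]. Projective normality is known in dimension three by work of Michałek and of Curtis and Liu (see [CL]). It is also known when all edges are long compared with the dimension [Gub]. See [HH] for a recent account.

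**Remark 1.2.** The closest earlier statement is Payne's theorem [Pay] that lattice polytopes whose *facet normals* lie in a classical root system are normal. Root type is the Gale dual hypothesis. Payne's theorem needs no smoothness, while our proof for root type depends on it.

**Remark 1.3.** Theorem A is a partial result. Lemma 3.3 holds for every $X$, but we know that its inequalities suffice only for varieties of root type. Obstructions of order three or more are not addressed.

### 1.2 Inspiration from matching theory

Petersen's theorem on bridgeless cubic graphs has a well-known polyhedral proof. One puts weight $1/3$ on each edge and uses edge connectivity to check Edmonds' odd set inequalities. We follow the same pattern. The toric input is that smoothness and ampleness together supply a fractional solution with exactly the connectivity required.

The integrality statements that finish the proof are not ours. They are the description of the $f$-factor polytope by Edmonds and Johnson [EJ] and, in the bimodular case, a theorem of Veselov and Chirkov [VC].

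### 1.3 Strategy of proof

The exponent $w$ of a monomial section of $L\otimes L'$ is a convex combination of the vertices of its polytope. Using the same coefficients in the polytopes of $L$ and $L'$ gives a real decomposition $w=x+y$. We make it integral in two steps.

**Parity.** The Cox variables that occur at a vertex of an ample polytope form a basis of $\operatorname{Pic}(X)$. Every nonzero homomorphism $\operatorname{Pic}(X)\to\mathbb Z/2$ is therefore odd on one of them. Averaging, $\min(x,y)$ has total mass at least one on the odd variables.

**Rounding.** For $X$ of root type, decompositions of $w$ are encoded by $f$-factors of a graph. The parity estimate implies all the odd set inequalities of that graph.

### 1.4 Outline

Section 2 fixes notation and gives examples. Section 3 reduces Theorem A to two lemmas, which are proved in Section 4. Section 5 proves Corollary C. Appendix A states the two results from integer programming that we use.

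## 2 Line bundles and their polytopes

### 2.1 Cox coordinates

Put $E=\Sigma(1)$, and write $\operatorname{Pic}(X)$ additively. There is an exact sequence
$$0\to M\to\mathbb Z^E\xrightarrow{\ \deg\ }\operatorname{Pic}(X)\to0,$$
where $m\mapsto(\langle m,u_\rho\rangle)_\rho$ and $\deg(x)=\sum x_\rho D_\rho$. For $L\in\operatorname{Pic}(X)$, set
$$P_L=\{x\in\mathbb R^E_{\ge0}:\deg(x)=L\}.$$
The points of $P_L\cap\mathbb Z^E$ index the monomial basis of $H^0(X,L)$. Hence (1) is surjective exactly when, for every $w\in P_{L+L'}\cap\mathbb Z^E$, the polytope
$$K_w=\{x\in\mathbb R^E:\ 0\le x\le w,\ \deg(x)=L\}$$
contains an integral point.

Let $\sigma$ be a maximal cone and put $B_\sigma=E\setminus\sigma(1)$. Since $\sigma$ is smooth, the classes $D_\rho$ with $\rho\in B_\sigma$ form a $\mathbb Z$-basis of $\operatorname{Pic}(X)$. Let $v_\sigma(L)\in\mathbb Z^E$ be the unique vector of degree $L$ supported on $B_\sigma$. It is additive in $L$. If $L$ is ample, the standard ampleness criterion [CLS, Section 6.1] gives
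$$P_L=\operatorname{conv}\{v_\sigma(L):\sigma\in\Sigma(d)\},\qquad v_\sigma(L)_\rho\ge1\quad\text{for }\rho\in B_\sigma. \tag{2}$$

### 2.2 Examples

A homomorphism $\operatorname{Pic}(X)\to\mathbb Z$ is the same as an integral linear relation among the $u_\rho$. So $X$ is of root type exactly when the rational relations are spanned by a list of integral relations in which each ray occurs at most twice. Here an occurrence is counted with the absolute value of its coefficient.

**Example 2.1 (Quivers).** Smooth projective toric quiver varieties are of root type, with degrees of the form $e_i-e_j$. These varieties are unimodular.

**Example 2.2 (A Hirzebruch surface).** The Cox degrees of $\mathbb F_2$ can be taken to be $(1,0),(1,0),(-1,1),(1,1)$. Root type is preserved by products. Thus $(\mathbb F_2)^n$ is of root type, and it has a ray determinant equal to $2^n$.

**Example 2.3 (Bounded edges in large dimension).** For $n\ge2$ and $(s,t)\in\mathbb R^n\times\mathbb R^n$, put $S=\sum s_i$ and $T=\sum t_i$. Consider
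$$Q_n=\{(s,t)\in[-3,3]^{2n}:\ |S|\le4,\ |T|\le4,\ |S+T|\le5,\ |S-T|\le5\}.$$
The last four conditions place $(S,T)$ in a smooth octagon with vertices $(\pm4,\pm1)$ and $(\pm1,\pm4)$.

We check that $Q_n$ is smooth. At a vertex, at most one $s_i$ and at most one $t_i$ differ from $\pm3$. There are three cases.

- If none differs, then $S,T\in3\mathbb Z$, and no inequality of the octagon is tight.
- If only one differs, say $s_i$, then $T\in3\mathbb Z$. Exactly one inequality of the octagon is tight, and it has coefficient $\pm1$ on $s_i$.
- If two differ, then $(S,T)$ is a vertex of the octagon.

In each case the tight normals form a lattice basis.

The facet normals come in opposite pairs, spanned by $s_i$, $t_i$, $S$, $T$, $p=S+T$ and $q=S-T$. The relations are spanned by one relation for each opposite pair, together with
$$\sum s_i-S=0,\qquad \sum t_i-T=0,\qquad S+T-p=0,\qquad\sum s_i-\sum t_i-q=0.$$
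Each pair occurs at most twice in these four relations. We can use a different member of the pair for each occurrence, so the toric variety of $Q_n$ is of root type.

This variety has dimension $2n$ and Picard rank $2n+8$. It is not unimodular, because $p+q=2S$. Every edge of $Q_n$ has lattice length at most $6$.

**Example 2.4 (Nef is not enough).** Let $X$ be the toric surface of the octagon above. Its relations are spanned by those of the four opposite pairs and by $S+T-p=0$ and $S-T-q=0$. Thus $X$ is of root type, and it is also bimodular.

The segments from the origin to $(1,1)$ and to $(1,-1)$ define nef line bundles on $X$. Their Minkowski sum contains $(1,0)$, which is not a sum of lattice points of the two segments. So "ample" cannot be replaced by "nef" for both bundles in Theorem A.

## 3 Factoring monomials

Throughout this section, $L$ and $L'$ are ample and $w\in P_{L+L'}\cap\mathbb Z^E$.

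### 3.1 Synchronized decompositions

By (2), there are $\mu_\sigma\ge0$ with $\sum\mu_\sigma=1$ and $w=\sum\mu_\sigma v_\sigma(L+L')$.

**Definition 3.1.** For any such $\mu$, we call
$$x=\sum_\sigma\mu_\sigma v_\sigma(L),\qquad y=\sum_\sigma\mu_\sigma v_\sigma(L')$$
a *synchronized decomposition* of $w$.

Additivity of $v_\sigma$ gives $x+y=w$, so $x\in K_w$. Applying (2) to both $L$ and $L'$ gives
$$\min(x_\rho,y_\rho)\ \ge\sum_{\sigma:\ \rho\in B_\sigma}\mu_\sigma\qquad\text{for every }\rho\in E. \tag{3}$$

### 3.2 Varieties of root type

**Theorem 3.2.** *Let $X$ be of root type, and let $w=x+y$ be a synchronized decomposition. Then $x$ is a convex combination of points of $K_w\cap\mathbb Z^E$. In particular, this set is not empty.*

We need two lemmas, whose proofs are given in Section 4. The first requires no hypothesis on the Cox degrees.

**Lemma 3.3 (Parity).** *Let $X$ be any smooth projective toric variety, and let $w=x+y$ be a synchronized decomposition. For every nonzero homomorphism $\chi\colon\operatorname{Pic}(X)\to\mathbb Z/2$,*
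$$\sum_{\rho:\ \chi(D_\rho)=1}\min(x_\rho,y_\rho)\ \ge\ 1.$$

For an integer matrix $A$ with rows indexed by $V$, and a subset $U\subset V$, let $\delta(U)$ be the set of columns $j$ for which $\sum_{v\in U}A_{vj}$ is odd. For $b\in\mathbb Z^V$, write $b(U)=\sum_{v\in U}b_v$.

**Lemma 3.4 (Rounding).** *Let $A\in\mathbb Z^{V\times J}$ have columns of $\ell^1$-norm $1$ or $2$. Let $b\in\mathbb Z^V$ and $w\in\mathbb Z_{\ge0}^J$, and let $x\in\mathbb R^J$ satisfy $0\le x\le w$ and $Ax=b$. Suppose that every $U\subset V$ satisfies one of the following:*

*(i) $\sum_{j\in\delta(U)}\min(x_j,w_j-x_j)\ge1$;*

*(ii) $\delta(U)=\emptyset$ and $b(U)$ is even.*

*Then $x$ is a convex combination of integral vectors $x'$ with $0\le x'\le w$ and $Ax'=b$.*

*Proof of Theorem 3.2.* Let $A$ have columns $\iota(D_\rho)$, and put $b=\iota(L)$. No column is zero, since a nonzero effective divisor on a projective variety has nonzero class. The map $\iota$ stays injective over $\mathbb R$, so
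$$K_w=\{x':\ 0\le x'\le w,\ Ax'=b\}.$$

For a set $U$ of rows, define $\chi_U\colon\operatorname{Pic}(X)\to\mathbb Z/2$ by
$$\chi_U(D)=\sum_{v\in U}\iota(D)_v \pmod 2.$$
Then $\delta(U)=\{\rho:\chi_U(D_\rho)=1\}$. If $\chi_U\ne0$, Lemma 3.3 gives (i). If $\chi_U=0$, then $\delta(U)$ is empty and $b(U)\equiv\chi_U(L)=0$, which is (ii). Lemma 3.4 now applies. ∎

### 3.3 Bimodular varieties

**Proposition 3.5.** *If $X$ is bimodular, then $K_w$ contains an integral point.*

*Proof.* Choose a synchronized decomposition $w=x+y$, and put $Z=\{\rho:w_\rho=0\}$. By (2), a ray belongs to $Z$ exactly when it lies in every $\sigma$ with $\mu_\sigma>0$. Hence (3) gives
$$x_\rho=0\quad(\rho\in Z),\qquad 0<x_\rho<w_\rho\quad(\rho\notin Z). \tag{4}$$

Fix $\sigma$ with $\mu_\sigma>0$, so that $Z\subset\sigma(1)$. Let
$$M_Z=\{m\in M:\langle m,u_\rho\rangle=0\text{ for all }\rho\in Z\}.$$
Translation by the integral vector $v_\sigma(L)$ identifies $K_w$ with
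$$\{m\in(M_Z)_{\mathbb R}:\ 0\le v_\sigma(L)_\rho+\langle m,u_\rho\rangle\le w_\rho\ \text{ for all }\rho\notin Z\}.$$
If $M_Z=0$, then $x=v_\sigma(L)$ is integral. Otherwise, (4) shows that this polytope has full dimension in $(M_Z)_{\mathbb R}$.

Write its inequalities in a basis of $M_Z$. The constraint matrix has full column rank because the polytope is bounded. The $u_\rho$ with $\rho\in Z$ are part of a lattice basis. So every nonzero maximal minor is, up to sign, the determinant of $d$ ray generators that include those of $Z$. These minors have absolute value at most $2$, and Theorem A.2 gives a point of $M_Z$ in the polytope. ∎

Theorem 3.2 and Proposition 3.5 together prove Theorem A.

## 4 Proofs

### 4.1 Lemma 3.3: Parity

Put $O=\{\rho:\chi(D_\rho)=1\}$. For each maximal cone $\sigma$, the classes indexed by $B_\sigma$ generate $\operatorname{Pic}(X)$. Since $\chi\neq0$, the set $O$ meets $B_\sigma$. Summing (3) over $O$ gives
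$$\sum_{\rho\in O}\min(x_\rho,y_\rho)\ \ge\ \sum_\sigma\mu_\sigma\,|O\cap B_\sigma|\ \ge\ \sum_\sigma\mu_\sigma=1.\qquad∎$$

### 4.2 Lemma 3.4: Rounding

This is a consequence of the Edmonds–Johnson theory of bidirected graphs. We give the standard reduction to $f$-factors in full, in order to keep track of conditions (i) and (ii).

**Step 1: Unit capacities.** Replace column $j$ by $w_j$ copies, each with upper bound $1$ and value $x_j/w_j$. If $w_j=0$, delete the column. Together the copies contribute $\min(x_j,w_j-x_j)$ to the sum in (i), so (i) and (ii) are both preserved.

Adding up the copies is a linear map which takes integral solutions to integral solutions and takes the new point to $x$. We may therefore assume that $w=(1,\dots,1)$.

**Step 2: Columns of norm two.** Let $H$ be the set of columns of norm $1$. Add a row $*$ with entry $1$ in the columns of $H$ and $0$ elsewhere. Choose $b_*\in\{|H|,|H|+1\}$ with $b_*\equiv b(V)\pmod 2$. Then add $|H|+1$ columns equal to $2e_*$, each with upper bound $1$ and value
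$$\frac{b_*-\sum_{j\in H}x_j}{2(|H|+1)}\in[0,1].$$
The extended point solves the extended system. Forgetting the new columns takes integral solutions to integral solutions.

For $U\subset V$, the set $\delta(U)$ is unchanged. Every column now has even sum, and so does the right-hand side. Therefore a set of rows and its complement have the same $\delta$ and the same parity of $b$. It follows that every subset of $V\cup\{*\}$ satisfies (i) or (ii). We may thus assume that all columns have norm $2$.

**Step 3: The graph.** Write column $j$ as $\varepsilon e_u+\varepsilon'e_v$ with $\varepsilon,\varepsilon'\in\{\pm1\}$, where $\varepsilon=\varepsilon'$ if $u=v$. Starting from the vertex set $V$, form a graph $G$ by joining $u$ to $v$ by a path with new interior vertices, one path for each column. The path has three edges if $\varepsilon=\varepsilon'$ and two edges otherwise. When $u=v$ it closes up to a triangle, so $G$ has no loops.

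Given $t\in\mathbb R^J$, label the edges of the $j$-th path alternately by $t_j$ and $1-t_j$. Start at $u$ with $t_j$ if $\varepsilon=1$, and with $1-t_j$ if $\varepsilon=-1$. By the choice of length, the last label is $t_j$ if $\varepsilon'=1$ and $1-t_j$ if $\varepsilon'=-1$. Call this labelling $z(t)$.

For $v\in V$, let $n_v$ be the number of path ends at $v$ with sign $-1$. The labels at $v$ add up to $(At)_v+n_v$, and the labels at an interior vertex add up to $1$. Define $f(v)=b_v+n_v$ on $V$ and $f=1$ on the interior vertices.

Then $t\mapsto z(t)$ is an affine bijection from $\{t\in[0,1]^J:At=b\}$ onto the set of labellings in $[0,1]$ with degree $f$. Integral points correspond to $f$-factors. By Theorem A.1, it remains to check the odd set inequalities for $z(x)$.

**Step 4: Odd sets.** Let $W$ be a set of vertices of $G$, and let $\partial W$ be the set of edges with exactly one end in $W$. Let $F\subset\partial W$ be such that $f(W)+|F|$ is odd. Consider the affine function
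$$\Phi(t)=\sum_{e\in\partial W\setminus F}z(t)_e+\sum_{e\in F}\bigl(1-z(t)_e\bigr).$$
We must show that $\Phi(x)\ge1$. An edge of $\partial W$ on the $j$-th path contributes either $t_j$ or $1-t_j$ to $\Phi(t)$. In particular, every contribution is nonnegative at $t=x$.

Put $U=W\cap V$. Column $j$ lies in $\delta(U)$ exactly when one end of its path lies in $U$ and the other does not. Equivalently, its path has an odd number of edges in $\partial W$.

If $U$ satisfies (i), then
$$\Phi(x)\ge\sum_{j\in\delta(U)}\min(x_j,1-x_j)\ge1.$$

Suppose instead that $U$ satisfies (ii). Each path then has zero or two edges in $\partial W$. Its total contribution to $\Phi(t)$ is therefore one of the functions
$$0,\qquad 2t_j,\qquad 2-2t_j,\qquad 1.$$
The integral labelling $z(0)$ has degree $f(v)-b_v$ at $v\in V$ and degree $1$ at the interior vertices. Adding these degrees over $W$ counts each edge inside $W$ twice and each edge of $\partial W$ once. Hence
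$$\Phi(0)\equiv\sum_{e\in\partial W}z(0)_e+|F|\equiv f(W)-b(U)+|F|\equiv1\pmod2.$$
The first three functions in the list are even at $t=0$. So some path contributes the constant function $1$, and $\Phi(x)\ge1$. ∎

## 5 Toric Frobenius and nef partitions

By Thomsen's theorem [Tho] (see also [HHL, Theorem 5.1]), the sheaf $(F_\ell)_*L$ is a direct sum of line bundles. The multiplicity of a line bundle $N$ is the number of vectors $x\in\{0,\dots,\ell-1\}^E$ with $\deg(x)=L-\ell N$.

*Proof of Corollary C.* For (1), put $L'=-(\ell-1)K_X-L$ and $w=(\ell-1,\dots,\ell-1)$. Since $-K_X=\sum D_\rho$, we have $w\in P_{L+L'}$. By Thomsen's theorem, the multiplicity of $\mathcal O_X$ in $(F_\ell)_*L$ is $|K_w\cap\mathbb Z^E|$. This number is positive by Theorem A.

For (2), apply Theorem A repeatedly to write
$$(1,\dots,1)=x^{(1)}+\dots+x^{(k)},\qquad x^{(i)}\in P_{L_i}\cap\mathbb Z^E.$$
The $x^{(i)}$ are nonnegative integral vectors, so they are the indicator vectors of a partition of $E$. ∎

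## Appendix A. Two results from integer programming

Let $G$ be a finite graph without loops, and let $f$ be a nonnegative integer function on its vertices. An *$f$-factor* is a set of edges having degree $f(v)$ at every vertex $v$.

**Theorem A.1** (Edmonds–Johnson [EJ]; see [Sch, Chapter 33]). *A real vector $z$ indexed by the edges of $G$ is a convex combination of indicator vectors of $f$-factors if and only if the following hold:*

- *$0\le z\le1$;*
- *$\sum_{e\ni v}z_e=f(v)$ for every vertex $v$;*
- *for every vertex set $W$ and every $F\subset\partial W$ with $f(W)+|F|$ odd,*
$$\sum_{e\in\partial W\setminus F}z_e+\sum_{e\in F}(1-z_e)\ge1.$$

**Theorem A.2** (Veselov–Chirkov [VC]). *Let $C$ be an integer matrix with $n$ columns and rank $n$, all of whose $n\times n$ minors have absolute value at most $2$. Let $c$ be an integer vector. If the polyhedron $\{m\in\mathbb R^n:Cm\le c\}$ has dimension $n$, then it contains a point of $\mathbb Z^n$.*

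## References

[BPS] D. Bayer, S. Popescu, B. Sturmfels, *Syzygies of unimodular Lawrence ideals*, J. Reine Angew. Math. 534 (2001).

[BT] S. Baum, L. E. Trotter, *Integer rounding and polyhedral decomposition for totally unimodular systems*, in Optimization and Operations Research, Springer, 1978.

[CL] J. Curtis, G. Liu, *Integer decomposition property of three-dimensional smooth polytopes: a shorter proof*, arXiv:2610.17270.

[CLL] J. Curtis, T. Le, C. Lowen, *On smooth combinatorial products of simplices*, arXiv:2609.25181.

[CLS] D. Cox, J. Little, H. Schenck, *Toric Varieties*, American Mathematical Society, 2011.

[EJ] J. Edmonds, E. L. Johnson, *Matching: a well-solved class of integer linear programs*, in Combinatorial Structures and Their Applications, Gordon and Breach, 1970.

[Fak] N. Fakhruddin, *Multiplication maps of linear systems on smooth projective toric surfaces*, preprint, 2002.

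[Gub] J. Gubeladze, *Convex normality of rational polytopes with long edges*, Adv. Math. 230 (2012).

[HH] C. Haase, K. Huang, *Smooth 3-polytopes*, arXiv:2612.37894.

[HHL] A. Hanlon, J. Hicks, O. Lazarev, *Resolutions of toric subvarieties by line bundles and applications*, Forum Math. Pi 12 (2024).

[HNPS] C. Haase, B. Nill, A. Paffenholz, F. Santos, *Lattice points in Minkowski sums*, Electron. J. Combin. 15 (2008).

[Ike] A. Ikeda, *Subvarieties of generic hypersurfaces in a nonsingular projective toric variety*, Math. Z. 263 (2009).

[Oda] T. Oda, *Problems on Minkowski sums of convex lattice polytopes*, arXiv:0812.1418.

[Pay] S. Payne, *Lattice polytopes cut out by root systems and the Koszul property*, Adv. Math. 220 (2009).

[Sch] A. Schrijver, *Combinatorial Optimization: Polyhedra and Efficiency*, Springer, 2003.

[Tho] J. F. Thomsen, *Frobenius direct images of line bundles on toric varieties*, J. Algebra 226 (2000).

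[VC] S. I. Veselov, A. J. Chirkov, *Integer program with bimodular matrix*, Discrete Optim. 6 (2009).
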